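\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{prop}{Proposition}

\newcommand{\mb}{\mathbb}
\newcommand{\mf}{\mathbf}
\newcommand{\ml}{\mathcal}
\newcommand{\ul}{\underline}
\newcommand{\eps}{\varepsilon}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\N}{\mathbf N}
\newcommand{\Q}{\mathbf Q}
\newcommand{\V}{\mathbf V}
\newcommand{\n}{\mathbf n}
\newcommand{\e}{\mathbf e_3}
\newcommand{\HH}{\mathcal H}
\newcommand{\BB}{\mathcal B}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Projectability of stable, partially free $\HH$-surfaces\\ by vertical variations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
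\noindent
F.\,M\"uller proved that a stable surface of prescribed mean curvature in a projectable, partially free boundary configuration is a graph, also when it meets the support cylinder non-perpendicularly. We give a simpler proof under the same hypotheses. The free trace is varied only vertically, so that the second variation has no boundary terms. The corner points are removed by a cut-off, so that no asymptotic analysis is needed there.
\end{abstract}

\section{Introduction}
Our parameter domain is the half disc $B^+:=\{w=u+iv:\ |w|<1,\ v>0\}$, and we put
$$I:=(-1,1),\qquad J:=\partial B^+\setminus I,\qquad J':=J\setminus\{-1,+1\}.$$
Given a real function $\HH$, a map $\x\in C^2(B^+,\mb R^3)$ with
\begin{equation}\label{H}
\Delta\x=2\HH(\x)\,\x_u\wedge\x_v,\qquad|\x_u|=|\x_v|,\qquad\x_u\cdot\x_v=0\qquad\mbox{in }B^+
\end{equation}
is an \emph{$\HH$-surface}. Zeros of $\nabla\x$, the \emph{branch points}, are permitted. We write $\pi(p^1,p^2,p^3):=(p^1,p^2)$ and $\e:=(0,0,1)$, and call the multiples of $\e$ vertical.

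\begin{definition}
Let $\Sigma$ and $\ul\Gamma$ be compact planar Jordan arcs of class $C^3$ which have the same end points $\pi_1\ne\pi_2$ and are otherwise disjoint. Let $S:=\Sigma\times\mb R$, and let $\Gamma$ be the graph of a function $\gamma\in C^3(\ul\Gamma)$. If $\Gamma$ is not tangent to $S$ at the points $\mf p_j:=(\pi_j,\gamma(\pi_j))$, then $\{\Gamma,S\}$ is a \emph{projectable boundary configuration}.
\end{definition}

An $\HH$-surface is \emph{partially free} if it is continuous on $\overline{B^+}$ and satisfies
\begin{equation}\label{bc}
\x(I)\subset S,\quad\x|_J:J\to\Gamma\mbox{ strictly monotonic},\quad\x(-1)=\mf p_1,\quad\x(1)=\mf p_2.
\end{equation}
The question is whether such a surface must be a graph. Its model is the theorem of Rad\'o and Kneser on minimal surfaces, which Sauvigny \cite{S} extended to stable $\HH$-surfaces with a fixed boundary. Partially free boundaries were treated by Hildebrandt and Sauvigny \cite{HS1,HS2} for minimal surfaces, by M\"uller and Winklmann \cite{MW} for $F$-minimal surfaces, and by M\"uller \cite{M05} for $\HH$-surfaces perpendicular to $S$. In \cite{M} M\"uller removed the perpendicularity. His result is Theorem~\ref{t1} below, and we know of no earlier proof besides his.

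The heart of the matter is that the third component $N^3$ of the normal is positive. In \cite{M} the second variation is computed for general perturbations of the free trace. A second computation gives a Robin condition for $N^3$, whose coefficient matches the boundary terms of the first. The asymptotic theory of \cite{M07} is then needed to control the normal at the corners $w=\pm1$.

We use none of these three ingredients. We reverse the usual reduction to normal variations and show, by a change of parameters, that stability can be tested with the linear perturbations $\x+\eps\eta\e$. They keep the free trace on $S$, and their second variation is
$$\iint_{B^+}\big\{(N^3)^2|\nabla\eta|^2+2\HH_{p^3}(\x)\,|\x_u|^2N^3\eta^2\big\}\,du\,dv.$$
Neither the curvature of $S$ nor the contact angle appears. We let $\eta$ approximate the characteristic function of $\{N^3<0\}$, and since $|N^3|\le1$ the corners can be cut off at arbitrarily small cost. Expansions at boundary branch points are not needed either.

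Several parts of the argument are borrowed. The cylindrical barriers, the use of the negative part of $N^3$ and the final index count come from \cite{S}. The argument keeping the free trace off the edges of $S$ is that of \cite{M}. The displayed formula is an instance of Jacobi's multiplicative variation, and logarithmic cut-offs are a standard tool for stable surfaces, see e.g.\ \cite{FS}. All these steps are proved below. Apart from linear elliptic theory \cite{GT} and the mapping degree, we quote only the local regularity results of Lemma~\ref{l1}, on which \cite{M} relies as well.

Section~2 contains the theorem and the preliminary facts on stationary surfaces. Section~3 transfers stability to vertical variations, and Section~4 completes the proof.

\section{Notations and main result}
Let $G$ be the domain enclosed by $\ul\Gamma\cup\Sigma$, let $\alpha_j\in(0,\pi)$ be its interior angle at $\pi_j$, and let $\nu$ be its exterior unit normal on $\partial G\setminus\{\pi_1,\pi_2\}$. As in \cite{M}, the labels are such that $G$ lies to the left when $\Sigma$ is traversed from $\pi_1$ to $\pi_2$. We denote by $\mf t$ the horizontal unit tangent field of $S$ in this direction. Then $\n:=\mf t\wedge\e$ is the unit normal of $S$ with $\pi(\n)=\nu$.

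\begin{definition}
Let $R>0$ and $Z:=\{\mf p\in\mb R^3:|\pi(\mf p)|<R\}$. The configuration $\{\Gamma,S\}$ is \emph{$R$-admissible} if $\Gamma\cup S\subset Z$ and every $p\in\partial G$ lies on the boundary of an open disc $D_p\supset G$ of radius $R$.
\end{definition}

We fix $\alpha\in(0,1)$, $\HH\in C^{1,\alpha}(\overline Z)$ and $\Q\in C^{1,\alpha}(\overline Z,\mb R^3)$ with
\begin{equation}\label{Q}
\operatorname{div}\Q=2\HH,\qquad\sup_{\overline Z}|\Q|<1,\qquad\sup_{\overline Z}|\HH|\le\frac1{2R}.
\end{equation}
The associated energy and generalized area are
$$E_\Q(\x):=\iint\Big\{\tfrac12|\nabla\x|^2+\Q(\x)\cdot\x_u\wedge\x_v\Big\},$$
$$A_\Q(\x):=\iint\Big\{|\x_u\wedge\x_v|+\Q(\x)\cdot\x_u\wedge\x_v\Big\}.$$
Unless indicated otherwise, double integrals are taken over $B^+$ with respect to $du\,dv$. The class $\ml C_\mu(\Gamma,S;\overline Z)$ consists of the maps in $H^1_2(B^+,\overline Z)\cap C^\mu(\overline{B^+},\overline Z)$ which satisfy (\ref{bc}). An $\HH$-surface in this class is \emph{stationary} if the right derivative of $E_\Q$ is nonnegative along all inner and outer variations respecting (\ref{bc}) and the constraint $\overline Z$; see \cite[Section 2]{M}. A \emph{stable} $\HH$-surface is a stationary one for which the second variation of $A_\Q$ is nonnegative, in the precise sense of Definition~\ref{d3}.

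For an $\HH$-surface $\x$ we write
$$f:=\pi\circ\x,\qquad W:=|\x_u|^2=|\x_v|^2,\qquad\N:=W^{-1}\x_u\wedge\x_v\quad\mbox{where }W>0,$$
so that $\det Df=WN^3$. We also set $I':=\{w\in I:f(w)\notin\{\pi_1,\pi_2\}\}$. The following regularity results are known.

\begin{lemma}\label{l1}
Let $\x\in\ml C_\mu(\Gamma,S;\overline Z)$ be a stationary $\HH$-surface with $\x(\overline{B^+})\subset Z$.
\begin{itemize}
\item[(i)] {\rm(Schauder theory; Heinz \cite{He})} $\x\in C^{3,\alpha}(B^+)\cap C^{2,\alpha}(B^+\cup J')$.
\item[(ii)] {\rm(M\"uller \cite[Theorem 1]{M20})} $\x\in C^{1,\beta}(B^+\cup I)$ for all $\beta<\frac12$.
\item[(iii)] {\rm(Hildebrandt--J\"ager \cite{HJ}, M\"uller \cite{M08})} The natural boundary condition
\begin{equation}\label{nat}
\x_v+\Q(\x)\wedge\x_u\ \parallel\ \n(\x)
\end{equation}
holds on $I'$, and $\x\in C^{2,\alpha}(B^+\cup I')$.\footnote{This regularity can also be read off from (ii) and (\ref{nat}). Extend $\mf t,\n$ off $S$ and put $\psi=\Q\cdot\n$. The functions $i\,\x_w\cdot\n$, $\x_w\cdot\mf t+i\psi x^3_w$ and $x^3_w-i\psi\,\x_w\cdot\mf t$ are real on $I'$, and their $\overline w$-derivatives are H\"older continuous. Hence their first derivatives are H\"older continuous up to $I'$, see \cite[Lemma 4]{M20}. They determine $\x_w$ because $\psi^2<1$, so $\x\in C^2$. One repetition gives the exponent $\alpha$.}
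\item[(iv)] {\rm(Hartman--Wintner \cite{HW})} For each $w_0\in B^+$ there are an integer $m\ge0$ and $\mf a\in\mb C^3\setminus\{0\}$ with $\x_w=\mf a(w-w_0)^m+o(|w-w_0|^m)$ as $w\to w_0$.
\end{itemize}
\end{lemma}

In (iv), conformality gives $\mf a\cdot\mf a=0$, so the real linear map $\ell(z):=\frac2{m+1}\operatorname{Re}(\mf az)$ from $\mb C$ to $\mb R^3$ is injective. Thus interior branch points are isolated, $\N$ extends continuously to them, and
\begin{equation}\label{exp}
\x(w)=\x(w_0)+\ell\big((w-w_0)^{m+1}\big)+o(|w-w_0|^{m+1}),\quad
\N(w_0)=\frac{\ell(1)\wedge\ell(i)}{|\ell(1)\wedge\ell(i)|}.
\end{equation}

\begin{theorem}[M\"uller \cite{M}]\label{t1}
Let $\{\Gamma,S\}$ be $R$-admissible and let $\Q,\HH$ satisfy {\rm(\ref{Q})}. Suppose that $\HH_{p^3}\ge0$ in $\overline Z$ and that, for a function $\psi$ on $\Sigma$,
\begin{equation}\label{psi}
\Q\cdot\n=\psi\circ\pi\quad\mbox{on }S,\qquad|\psi(\pi_j)|<\cos\alpha_j\quad(j=1,2).
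\end{equation}
Let $\x\in\ml C_\mu(\Gamma,S;\overline Z)$, $\mu\in(0,1)$, be a stable $\HH$-surface. Then $\x$ is an immersion of $\overline{B^+}\setminus\{-1,+1\}$ and maps $\overline{B^+}$ homeomorphically onto the graph of a function
$$\zeta\in C^{3,\alpha}(G)\cap C^{2,\alpha}(\overline G\setminus\{\pi_1,\pi_2\})\cap C^0(\overline G),$$
which solves
\begin{gather}
\operatorname{div}\frac{\nabla\zeta}{\sqrt{1+|\nabla\zeta|^2}}=2\HH(\cdot,\zeta)\quad\mbox{in }G,\label{pde}\\
\frac{\nabla\zeta\cdot\nu}{\sqrt{1+|\nabla\zeta|^2}}=\psi\quad\mbox{on }\Sigma\setminus\{\pi_1,\pi_2\},\qquad\zeta=\gamma\quad\mbox{on }\ul\Gamma.\label{mixed}
\end{gather}
\end{theorem}

From now on the hypotheses of the theorem on $\Gamma,S,\Q,\HH$ are in force, and $\x\in\ml C_\mu(\Gamma,S;\overline Z)$ is a stationary $\HH$-surface.

\begin{lemma}\label{l2}
\begin{itemize}
\item[(i)] $f(B^+)\subset G$. In particular, Lemma~\ref{l1} applies to $\x$.
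\item[(ii)] $W>0$ on $I\cup J'$, and $N^3>0$ on $J'$.
\item[(iii)] $I'=I$, and on $I$ we have
\begin{equation}\label{angle}
\N\cdot\n(\x)=-\psi(f),\qquad\x_v\cdot\n(\x)\ne0.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(i) By (\ref{bc}) and connectedness, $f(\partial B^+)=\partial G$. Conformality gives $|\nabla f|^2\ge W$, and $|\Delta f|\le W/R$ by (\ref{H}) and (\ref{Q}). So for every $c\in\mb R^2$,
\begin{equation}\label{sub}
\Delta|f-c|^2\ge2W\big(1-R^{-1}|f-c|\big).
\end{equation}
Fix $p\in\partial G$, let $c$ be the centre of $D_p$, and put $d(\tau):=\max_{\overline{B^+}}|f-\tau c|$. For $0\le\tau<1$ we have $|f-\tau c|\le(1-\tau)|f|+\tau|f-c|<R$ on $\partial B^+$. By (\ref{sub}) and the maximum principle, $d(\tau)\le R$ therefore implies $d(\tau)<R$. Since $d$ is continuous and $d(0)\le R$, we obtain $d(1)\le R$.

Thus $|f-c|^2$ is subharmonic and at most $R^2$. It is not identically $R^2$, because $\partial G$ has diameter less than $2R$ and so is not the circle $\partial D_p$. Hence $f(B^+)\subset D_p$ for every $p\in\partial G$. Finally $\bigcap_pD_p=G$: a segment from a point of $G$ to a point $p'\notin G$ contains some $p\in\partial G$, and then $p'\notin D_p$ by convexity.

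(ii) Let $w_0\in I\cup J'$, take $p=f(w_0)$ in the above, and let $\partial_o$ be the outer normal derivative on $\partial B^+$. Hopf's lemma for $|f-c|^2$ gives $(p-c)\cdot\partial_of(w_0)>0$, so $W(w_0)>0$. If $p\ne\pi_1,\pi_2$, then $p-c=R\nu(p)$. Therefore
\begin{equation}\label{hopf}
\nu(f)\cdot\partial_of>0\quad\mbox{on }I'\cup J'.
\end{equation}
In polar coordinates, $\x_\theta$ is a nonzero tangent vector of $\Gamma$ on $J'$, hence not vertical. By (\ref{bc}), $f_\theta$ is then a positively oriented tangent vector of $\partial G$. So (\ref{hopf}) yields $WN^3=\det(f_r,f_\theta)>0$ on $J'$.

(iii) We have $\x_v=\N\wedge\x_u$, and $0\ne\x_u\perp\n(\x)$ on $I$. Hence (\ref{nat}) says that $(\N+\Q(\x))\cdot\n(\x)=0$. Together with (\ref{hopf}) this proves (\ref{angle}) on $I'$.

The set $I'$ is open and nonempty. If $I'\ne I$, it has a boundary point $w_0\in I$, and $f(w_0)=\pi_j$ for some $j$. By continuity, $\N\cdot\n=-\psi(\pi_j)$ at $w_0$. Since $f|_I$ stays in the arc $\Sigma$, which ends at $\pi_j$, we have $f_u(w_0)=0$. So at $w_0$ the vector $\x_u$ is vertical and $\x_v$ is horizontal. By (i), $f_v(w_0)$ lies in the tangent sector of $\overline G$ at $\pi_j$, which has opening $\alpha_j$ and one side tangent to $\Sigma$. Consequently
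$$|\psi(\pi_j)|=|\N\cdot\n|=\frac{|\x_v\cdot\mf t|}{|\x_v|}\ge\cos\alpha_j\quad\mbox{at }w_0,$$
contrary to (\ref{psi}).
\end{proof}

\section{Stable $\HH$-surfaces, vertical variations of $A_\Q$}
Put $B':=\{w\in B^+:W(w)>0\}$ and $M:=B'\cup I$. By Lemmas~\ref{l1} and \ref{l2}, $\x$ is a $C^2$-immersion of $M$. Elements of $C^1_c(M)$ need not vanish on $I$. They are extended by zero to $\overline{B^+}$, and $\|\cdot\|$ denotes their $C^1$-norm. The field
$$\V:=\frac{\Q(\x)+\N}{1+\Q(\x)\cdot\N}\in C^1(M,\mb R^3)$$
satisfies $\V\cdot\N=1$, and by (\ref{angle}) it is tangent to $S$ along $I$.

\begin{definition}\label{d3}
The stationary $\HH$-surface $\x$ is \emph{stable} if for each $\varphi\in C_c^\infty(M)$ there is a family of $C^1$-perturbations $\x_\eps$ of $\x$, equal to $\x$ outside $\supp\varphi$, such that $\x_\eps(I)\subset S$, $\|\x_\eps-\x-\eps\varphi\V\|=o(\eps)$ and
\begin{equation}\label{stab}
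\liminf_{\eps\to0}\ \eps^{-2}\big\{A_\Q(\x_\eps)-A_\Q(\x)\big\}\ge0.
\end{equation}
\end{definition}

\begin{remark}\rm
In \cite[Section 3]{M}, stability means $\frac{d^2}{d\eps^2}A_\Q(\x_\eps)|_{\eps=0}\ge0$, where $\x_\eps$ is the perturbation with direction $\varphi\V$ generated by a flow and $\varphi$ ranges over a larger class. The first variation vanishes, so this implies (\ref{stab}). Thus Definition~\ref{d3} covers every surface that is stable in the sense of \cite{M}. By Proposition~\ref{p1} below, the choice of the family does not matter.
\end{remark}

Let $\y,\z\in C^1_c(M,\mb R^3)$ with $\z$ small, and let $\tilde\N$ be the normal of $\tilde\x:=\x+\z$. The derivative of $A_\Q$ at $\tilde\x$ in the direction $\y$ is
\begin{equation}\label{first}
\begin{split}
\delta A_\Q(\tilde\x)[\y]={}&\iint\Big\{\tilde\N\cdot(\y_u\wedge\tilde\x_v+\tilde\x_u\wedge\y_v)+2\HH(\tilde\x)\,\y\cdot\tilde\x_u\wedge\tilde\x_v\Big\}\\
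&-\int_I\Q(\tilde\x)\cdot\tilde\x_u\wedge\y\,du.
\end{split}
\end{equation}
Indeed, for $C^2$-maps the derivative of the integrand $\Q(\tilde\x)\cdot\tilde\x_u\wedge\tilde\x_v$ equals
$$\operatorname{div}\Q(\tilde\x)\,\y\cdot\tilde\x_u\wedge\tilde\x_v+\big(\Q(\tilde\x)\cdot\y\wedge\tilde\x_v\big)_u+\big(\Q(\tilde\x)\cdot\tilde\x_u\wedge\y\big)_v,$$
and the $C^1$ case follows by approximation. For $\tilde\x=\x$ the first term in (\ref{first}) is $\x_u\cdot\y_u+\x_v\cdot\y_v$. Integrating by parts and using (\ref{H}), we get
\begin{equation}\label{crit}
\delta A_\Q(\x)[\y]=-\int_I\big(\x_v+\Q(\x)\wedge\x_u\big)\cdot\y\,du.
\end{equation}

\begin{prop}\label{p1}
For each compact set $F\subset M$ there is a constant $C$ such that
$$|A_\Q(\x+\z_1)-A_\Q(\x+\z_2)|\le C\big(\|\z_1\|+\|\z_2\|\big)\|\z_1-\z_2\|$$
for all sufficiently small $\z_1,\z_2\in C^1_c(M,\mb R^3)$ with support in $F$ and $(\x+\z_j)(I)\subset S$.
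\end{prop}

\begin{proof}
Put $\y:=\z_1-\z_2$ and $r:=\|\z_1\|+\|\z_2\|$. By the mean value theorem the difference equals $\delta A_\Q(\x+\z)[\y]$ for some $\z$ between $\z_1$ and $\z_2$. The coefficients of $\y$ and $\nabla\y$ in (\ref{first}) are $C^1$-functions of $(\tilde\x,\nabla\tilde\x)$, so this is $\delta A_\Q(\x)[\y]+O(r\|\y\|)$. For $u\in I$, the vector $\y(u)$ is a chord of the $C^2$-surface $S$ whose ends lie within distance $r$ of $\x(u)$. Hence $\y\cdot\n(\x)=O(r\|\y\|)$ on $I$, and (\ref{nat}) and (\ref{crit}) give $\delta A_\Q(\x)[\y]=O(r\|\y\|)$.
\end{proof}

Let $\ml Y$ be the space of all $\y\in C^1_c(M,\mb R^3)$ that are \emph{vertical on $I$}. For these fields, $\x+\eps\y$ maps $I$ into $S$. We define
$$\BB(\y,\y'):=\frac d{d\eps}\,\delta A_\Q(\x+\eps\y)[\y']\Big|_{\eps=0},\qquad\y,\y'\in\ml Y.$$
This bilinear form is symmetric, because $(\eps,\tau)\mapsto A_\Q(\x+\eps\y+\tau\y')$ is of class $C^2$ by (\ref{first}). It vanishes on pairs with disjoint supports. By (\ref{nat}) and (\ref{crit}),
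\begin{equation}\label{taylor}
A_\Q(\x+\eps\y)=A_\Q(\x)+\tfrac12\eps^2\BB(\y,\y)+o(\eps^2).
\end{equation}

\begin{prop}\label{p2}
Let $\x$ be stable and $\y\in\ml Y$. Then $\BB(\y,\y)\ge0$. If $\y\cdot\N\equiv0$, then $\BB(\y,\y')=0$ for all $\y'\in\ml Y$.
\end{prop}

\begin{proof}
Put $\varphi:=\y\cdot\N$. The field $\varphi\V-\y$ is orthogonal to $\N$, so
$$\varphi\V-\y=\lambda^1\x_u+\lambda^2\x_v\quad\mbox{with }\lambda=(\lambda^1,\lambda^2)\in C^1_c(M,\mb R^2).$$
On $I$ the vectors $\V$, $\y$, $\x_u$ are tangent to $S$, while $\x_v$ is not. Hence $\lambda^2=0$ on $I$. For small $\eps$ the map $\mathrm{id}+\eps\lambda$ is therefore an orientation preserving diffeomorphism of $\overline{B^+}$ which maps $I$ onto itself. Consider
$$\hat\x_\eps:=(\x+\eps\y)\circ(\mathrm{id}+\eps\lambda).$$
This family equals $\x$ outside $\supp\y$ and maps $I$ into $S$. Since $\x\in C^2(M)$ and $A_\Q$ is parameter invariant,
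$$\|\hat\x_\eps-\x-\eps\varphi\V\|=o(\eps),\qquad A_\Q(\hat\x_\eps)=A_\Q(\x+\eps\y).$$

Choose $\varphi_k\in C^\infty_c(M)$ with $\|\varphi_k-\varphi\|\to0$ and with supports in a fixed compact set $F\subset M$ containing $\supp\y$. We use Proposition~\ref{p1} to compare $\hat\x_\eps$ with the family that Definition~\ref{d3} provides for $\varphi_k$. Dividing by $\eps^2$ and using (\ref{stab}) and (\ref{taylor}), we find
$$\tfrac12\BB(\y,\y)\ge-C\big(\|\varphi\V\|+\|\varphi_k\V\|\big)\|(\varphi-\varphi_k)\V\|.$$
The right side tends to $0$, so $\BB$ is positive semidefinite.

If $\varphi\equiv0$, we compare $\hat\x_\eps$ with $\x$ itself and obtain $\BB(\y,\y)=0$. The Cauchy--Schwarz inequality for $\BB$ then gives the last claim.
\end{proof}

From here on, $\HH$ and its derivatives are evaluated at $\x$. With the Gaussian curvature $K$ of $\x$, the Jacobi operator on $B'$ is
$$L:=\Delta+2q,\qquad q:=\big(2\HH^2-K-\nabla\HH\cdot\N\big)W\in C^\alpha(B').$$

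\begin{lemma}\label{l3}
Let $\x$ be stable, $\eta\in C^1_c(M)$ and $\xi\in C^\infty_c(B')$. Then
\begin{gather}
\BB(\eta\e,\eta\e)=\iint\big\{(N^3)^2|\nabla\eta|^2+2W\HH_{p^3}N^3\eta^2\big\},\label{vert}\\
\BB(\eta\e,\xi\N)=-\iint\eta N^3L\xi,\label{cross}\\
LN^3=-2W\HH_{p^3}\quad\mbox{in }B'.\label{jac}
\end{gather}
\end{lemma}

\begin{proof}
Let $\y\in\ml Y$ and put $\tilde\x=\x+\eps\y$ in (\ref{first}). On $I$, the vector $\tilde\x_u\wedge\y=\x_u\wedge\y$ is normal to $S$, and $\Q\cdot\n$ does not depend on the height. So \emph{the boundary integral is independent of $\eps$}. Since
$$\partial_\eps\tilde\N|_{\eps=0}=-W^{-1}\big\{(\N\cdot\y_u)\x_u+(\N\cdot\y_v)\x_v\big\},$$
differentiating the double integral gives
\begin{equation*}
\begin{split}
\BB(\y,\y)=\iint\Big\{&(\N\cdot\y_u)^2+(\N\cdot\y_v)^2+2W(\nabla\HH\cdot\y)(\N\cdot\y)\\
&+2\N\cdot\y_u\wedge\y_v+2\HH\,\y\cdot(\y_u\wedge\x_v+\x_u\wedge\y_v)\Big\}.
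\end{split}
\end{equation*}
For $\y=\eta\e$ the second line vanishes, which proves (\ref{vert}). For $\y=\varphi\N$ with $\varphi\in C^1_c(B')$, the identities $\N_u\wedge\N_v=KW\N$ and $\N_u\wedge\x_v+\x_u\wedge\N_v=-2\HH W\N$ give the classical formula
$$\BB(\varphi\N,\varphi\N)=\iint\{|\nabla\varphi|^2-2q\varphi^2\}.$$

Both sides of (\ref{cross}) depend only on the values of $\eta$ near $\supp\xi$, so we may assume $\eta\in C^1_c(B')$. By Proposition~\ref{p2} we may then replace $\eta\e$ by its normal part $\eta N^3\N$. Polarizing the last formula and integrating by parts, we obtain (\ref{cross}).

Finally let $\eta=1$ near $\supp\xi$. In the expression (\ref{first}) for $\delta A_\Q(\x+\eps\eta\e)[\xi\N]$, only $\HH(\tilde\x)$ depends on $\eps$. Hence $\BB(\eta\e,\xi\N)=2\iint W\HH_{p^3}\xi$, and comparison with (\ref{cross}) yields (\ref{jac}).
\end{proof}

\section{The surface normal and proof of the theorem}
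In place of a boundary condition for $N^3$ we need only the following observation, a pointwise version of Joachimsthal's theorem.

\begin{lemma}\label{l4}
If $w_0\in I$ and $N^3(w_0)=0$, then $N^3_v(w_0)=0$.
\end{lemma}

\begin{proof}
All quantities are taken at $w_0$. By (\ref{angle}), $\N$ and $\n$ are linearly independent. Both are orthogonal to $\e$ and to $\x_u$, so $\x_u$ is vertical and $f_u=0$. Since $\n(\x)$ depends only on $f$, differentiating $\N\cdot\n(\x)=-\psi(f)$ along $I$ gives $\N_u\cdot\n=0$. Also $\N_u\cdot\N=0$, so $\N_u$ is parallel to $\x_u$. Hence $\N_v\cdot\x_u=\N_u\cdot\x_v=0$, and this is the claim because $\x_u$ is vertical.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Let $P$ consist of $\pm1$ and the branch points. By Lemmas~\ref{l1}\,(iv) and \ref{l2}\,(ii), $P$ can accumulate only at $\pm1$. In particular, $B'$ is connected.

\begin{enumerate}
\item \emph{$N^3\ge0$ in $B'$.} Put $\omega:=\max\{-N^3,0\}$, and fix $\xi\in C^\infty_c(B')$ and $\vartheta>0$. There is a function $\chi\in C^1(\mb R^2,[0,1])$ with
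$$\chi=1\mbox{ on }\supp\xi,\qquad\chi=0\mbox{ near }P,\qquad\iint|\nabla\chi|^2<\vartheta.$$
To obtain it, take logarithmic cut-offs at $\pm1$, and multiply by further ones at the finitely many branch points that remain in the support. Since $N^3>0$ on $J'$, the set
$$F:=\{w\in\overline{B^+}\cap\supp\chi:\ N^3(w)\le0\}$$
is a compact subset of $M$. Choose $g\in C^1(\mb R,[0,1])$ with $g=1$ on $(-\infty,-1]$ and $g=0$ on $[0,\infty)$. The functions
$$\eta_k:=\chi\,g(kN^3)\in C^1_c(M),\qquad k\in\mb N,$$
have their supports in $F$, where $\HH_{p^3}N^3\le0$. So (\ref{vert}) gives
$$\BB(\eta_k\e,\eta_k\e)\le2\vartheta+2\iint_F\big|kN^3g'(kN^3)\big|^2|\nabla N^3|^2.$$
The last integrand is bounded uniformly in $k$ and tends to $0$ pointwise, so the integral tends to $0$. Moreover, $\eta_kN^3\to-\omega$ uniformly on $\supp\xi$. By (\ref{cross}) and the Cauchy--Schwarz inequality for $\BB$,
$$\Big(\iint\omega\,L\xi\Big)^2=\lim_{k\to\infty}\BB(\eta_k\e,\xi\N)^2\le2\vartheta\,\BB(\xi\N,\xi\N).$$
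As $\vartheta$ and $\xi$ are arbitrary, $L\omega=0$ in $B'$ in the sense of distributions. By elliptic regularity, $\omega\in C^2(B')$. Now $\omega$ is nonnegative and vanishes near $J'$, so the strong maximum principle gives $\omega\equiv0$.

\item \emph{$N^3>0$ on $\overline{B^+}\setminus\{-1,+1\}$.} Since $K\le\HH^2$, we have $-q\le W|\nabla\HH|$. By (\ref{jac}) and step~1, each point of $B^+\cup I$ thus has a neighbourhood $U$ such that, for some constant $c>0$,
$$\Delta N^3\le c^2N^3\quad\mbox{in }U\cap B'.$$
As $N^3>0$ near $J'$, the strong maximum principle gives $N^3>0$ in $B'$. At a zero of $N^3$ on $I$, Hopf's lemma would give $N^3_v>0$, which Lemma~\ref{l4} forbids.

It remains to consider a branch point $w_0$. Take a small disc $D$ about $w_0$ and $a>0$ with $N^3\ge ae^{cu}$ on $\partial D$. For $\eps>0$ the function
$$h:=N^3-ae^{cu}-\eps\log|w-w_0|$$
satisfies $\Delta h\le c^2h$ in $D\setminus\{w_0\}$, and it is nonnegative on $\partial D$ and near $w_0$. Hence $h\ge0$. Letting $\eps\to0$, we get $N^3\ge ae^{cu}$ in $D\setminus\{w_0\}$, and so $N^3(w_0)>0$.

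\item \emph{The graph.} By step~2, $\det Df>0$ on $I\cup J'$. In particular $f_u\ne0$ on $I$, so $f$ maps $\partial B^+$ homeomorphically onto $\partial G$, preserving the orientation. Hence $f$ has degree $1$ over every $p\in G$.

Let $f(w_0)=p\in G$. In (\ref{exp}) we have $\det(\pi\circ\ell)>0$, because $N^3(w_0)>0$. So $w_0$ is an isolated preimage of $p$, of index $m+1\ge1$. These indices add up to $1$. Therefore $p$ has exactly one preimage, and $m=0$ there. By Lemma~\ref{l2}\,(i), $\x$ has no branch points at all, and $f:\overline{B^+}\to\overline G$ is a continuous bijection, hence a homeomorphism.

Set $\zeta:=x^3\circ f^{-1}$. Since $\det Df>0$ on $\overline{B^+}\setminus\{-1,+1\}$, the inverse function theorem and Lemma~\ref{l1}, with $I'=I$, give the stated regularity. The normal $\N$ points upwards, so
$$\N\circ f^{-1}=\frac{(-\nabla\zeta,1)}{\sqrt{1+|\nabla\zeta|^2}}.$$
By (\ref{H}) the mean curvature with respect to this normal is $\HH$, which is (\ref{pde}). The conditions (\ref{mixed}) follow from (\ref{angle}) and (\ref{bc}).\qedhere
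\end{enumerate}
\end{proof}

\begin{remark}\rm
The proof in \cite{M} shows in addition that $\N$ extends continuously to $w=\pm1$ with $N^3(\pm1)>0$. This is not part of the theorem, and our argument neither uses nor yields it.
\end{remark}

\end{document}
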